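\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
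\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ol}{\overline}

\begin{document}

\title{Isomorphisms of Noncommutative Function Algebras without Injectivity or Weak-* Continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sampat and Shalit classified, up to completely isometric isomorphism, the algebras of uniformly continuous noncommutative (nc) functions on matrix-spanning homogeneous subvarieties of injective nc operator balls. We remove the injectivity and matrix-spanning hypotheses, and show that every nc biholomorphism between homogeneous varieties is a linear complete isometry followed by a M\"obius map of the injective envelope. Varieties that are not homogeneous are classified by M\"obius equivalence inside a canonical injective ball. These invariants classify the algebras of bounded nc functions up to weak-* continuous completely isometric isomorphism. We prove that weak-* continuity cannot be omitted: the algebras of bounded nc functions on the nc polydisks of dimensions $2,3,4,\ldots$ are all completely isometrically isomorphic. An injective nc operator ball is determined by its algebra of bounded nc functions if and only if it is a row ball or a column ball.
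\end{abstract}

\maketitle

\section{\textbf{Introduction}}

\subsection{Overview}

A subvariety $\fV$ of the unit ball of an operator space carries two natural operator algebras: the algebra $H^\infty(\fV)$ of bounded noncommutative (nc) functions, and the closure $A(\fV)$ of the polynomials. The isomorphism problem asks how much of $\fV$ these algebras remember. For completely isometric isomorphisms and subvarieties of the nc row ball, it was solved in \cite{SSS18}, with complements in \cite{BS,Sham18}. In that setting, completely isometric isomorphisms of the algebras $H^\infty(\fV)$ are automatically weak-* continuous.

Sampat and Shalit \cite{SS1} opened the problem for general nc operator balls. Their main result \cite[Theorem 6.21]{SS1} concerns homogeneous, \emph{matrix-spanning} subvarieties of \emph{injective} balls. It says that $A(\fV)$ and $A(\fW)$ are completely isometrically isomorphic exactly when a linear isomorphism of the balls carries $\fV$ onto $\fW$. In \cite{SS2} they proved, under the same hypotheses, that this is also equivalent to the existence of a \emph{weak-* continuous} completely isometric isomorphism between $H^\infty(\fV)$ and $H^\infty(\fW)$. They assumed weak-* continuity because the representations lying over interior points were not understood.

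The closest recent work is that of Scherer, Shalit, Shamovich and Suryawanshi \cite{SSSS}, who treat bounded and completely bounded isomorphisms for arbitrary balls. For homogeneous varieties they obtain linear bi-Lipschitz maps between the similarity envelopes, by a ``two-circle trick'' that produces an origin-fixing map. They prove that a completely bounded isomorphism $A(\bB_E)\to A(\bB_F)$ forces $E$ and $F$ to be completely isometric, and they give an example of a fiber of representations that is not a singleton. Their classification of the algebras $H^\infty(\fV)$ is again up to weak-* homeomorphic isomorphism.

One would like to say that, in every nc operator ball, each of the two algebras determines a homogeneous variety up to a linear complete isometry. We prove this for $A(\fV)$, and for $H^\infty(\fV)$ together with its weak-* topology. We then show that it is false for the operator algebra $H^\infty(\fV)$ alone, which does not even remember the dimension of the nc polydisk.

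\subsection{Definitions and notation}

\subsubsection{\textbf{NC balls and nc maps}}
For an operator space $E$ put
\[
\bM(E)=\bigsqcup_{n\geq1}M_n(E),\qquad \bB_E=\{X\in\bM(E):\|X\|<1\}.
\]
When $\dim E<\infty$ we call $\bB_E$ a \emph{nc operator ball}; these are the domains $\mathbb D_Q$ of \cite{SS1}. The spaces $M_{1\times d}$ and $M_{d\times 1}$ give the \emph{row} and \emph{column balls}, and the C*-algebra $\bC^d$ gives the \emph{nc polydisk} $\fD_d$. A \emph{nc map} is a graded map that respects direct sums and similarities. A \emph{nc biholomorphism} is a nc map with a nc inverse. Linear maps act on $\bM(E)$ entrywise.

\subsubsection{\textbf{Varieties and their algebras}}
A \emph{subvariety} of a nc operator ball $\bB_E$ is a nonempty set $\fV$ that is the common zero set of a family of bounded nc functions on $\bB_E$. It is \emph{homogeneous} if $\lambda\fV\subseteq\fV$ for $|\lambda|\leq1$. Let $E_\fV\subseteq E$ be the span of the matrix entries of the points of $\fV$. Then $\fV$ is a subvariety of $\bB_{E_\fV}$, and it is \emph{matrix-spanning} precisely when $E_\fV=E$ \cite[Theorem 6.14]{SS1}.

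The algebras $A(\fV)\subseteq H^\infty(\fV)$ carry the supremum norm at every matrix level. By \cite[Section 3]{SS2}, $H^\infty(\fV)$ has a weak-* topology that agrees with pointwise convergence on bounded sets.

\subsubsection{\textbf{Injectivity}}
An operator space is \emph{injective} if it is the range of a completely contractive projection on some $B(\cH)$. Every operator space $E$ lies in an injective space $I(E)$, its \emph{injective envelope}, which is \emph{rigid}: the identity is the only complete contraction on $I(E)$ that fixes $E$ pointwise \cite{Ham79,Ruan89}. The finite dimensional injective spaces are the direct sums $\bigoplus_j M_{p_j\times q_j}$ \cite{Smith00}.

\subsection{Main results}

\subsubsection{\textbf{Sections \ref{sec:maps} and \ref{sec:hull}}}
We first attach to every subvariety a canonical embedding $\iota_\fV:\fV\to\bB_{\cT_\fV}$ into the ball of an injective operator space, called its \emph{injective hull}. The nc biholomorphisms between such balls are the \emph{M\"obius maps} $\mu_a\circ L$, where $L$ is a surjective complete isometry and $\mu_a$ is given by \eqref{eq:mobius}. For varieties that are not homogeneous, the given ambient ball is not an invariant \cite[Example 4.14]{SS2}. The hull takes its place.

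\begin{mainthm}\label{thm:A}
For arbitrary subvarieties $\fV,\fW$ of nc operator balls, the following are equivalent.
\begin{enumerate}
\item There is a weak-* continuous completely isometric isomorphism $H^\infty(\fV)\to H^\infty(\fW)$.
\item $\fV$ and $\fW$ are nc biholomorphic.
\item Some M\"obius map $\bB_{\cT_\fV}\to\bB_{\cT_\fW}$ carries $\iota_\fV(\fV)$ onto $\iota_\fW(\fW)$.
\end{enumerate}
\end{mainthm}

The equivalence of (1) and (2) is \cite[Theorem 4.10]{SS2} when the varieties have scalar points. The new part is (3).

\subsubsection{\textbf{Section \ref{sec:homogeneous}}}
The hull of a homogeneous variety turns out to be $I(E_\fV)$. This leads to the classification theorem of \cite{SS1,SS2} with neither of its two extra hypotheses.

\begin{mainthm}\label{thm:B}
For homogeneous subvarieties $\fV\subseteq\bB_E$ and $\fW\subseteq\bB_F$ of arbitrary nc operator balls, the following are equivalent.
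\begin{enumerate}
\item $A(\fV)$ and $A(\fW)$ are completely isometrically isomorphic.
\item There is a weak-* continuous completely isometric isomorphism $H^\infty(\fV)\to H^\infty(\fW)$.
\item $\fV$ and $\fW$ are nc biholomorphic.
\item There is a surjective complete isometry $L:E_\fV\to F_\fW$ with $L(\fV)=\fW$.
\end{enumerate}
Moreover, every nc biholomorphism $G:\fV\to\fW$ equals $\mu_a\circ L$, where $L$ is as in $(4)$, $a=G(0)$, and the M\"obius map $\mu_a$ of $I(F_\fW)$ carries $\fW$ onto itself. The map $G$ extends to a nc biholomorphism $\bB_{E_\fV}\to\bB_{F_\fW}$ if and only if $F_\fW\,a^*F_\fW\subseteq F_\fW$.
\end{mainthm}

The existence of $L$ is the completely isometric counterpart of the linearization in \cite{SSSS}. Our argument also uses two circle actions, but it determines the form of every biholomorphism. Example \ref{ex:noext} shows that the extension to the balls, on which the proof in \cite{SS1} rests, can fail without injectivity.

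\subsubsection{\textbf{Section \ref{sec:wild}}}
Our last theorem shows that weak-* continuity cannot be dropped from Theorems \ref{thm:A} and \ref{thm:B}, even for full injective balls.

\begin{mainthm}\label{thm:C}
$(1)$ If $E$ and $F$ are finite dimensional C*-algebras of dimension at least $2$, then $H^\infty(\bB_E)$ and $H^\infty(\bB_F)$ are completely isometrically isomorphic. In particular,
\[
H^\infty(\fD_2)\cong H^\infty(\fD_3)\cong H^\infty(\fD_4)\cong\cdots .
\]

$(2)$ For a nonzero finite dimensional injective operator space $E$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\bB_E$ is a row ball or a column ball.
\item[(b)] Every completely isometric automorphism of $H^\infty(\bB_E)$ is weak-* continuous.
\item[(c)] Whenever $\dim F<\infty$ and $H^\infty(\bB_F)$ is completely isometrically isomorphic to $H^\infty(\bB_E)$, the spaces $E$ and $F$ are completely isometric.
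\end{enumerate}
\end{mainthm}

\section{\textbf{NC Maps between Operator Balls}}\label{sec:maps}

This section collects the function theory that we need. Injective envelopes can be infinite dimensional, so we allow arbitrary operator spaces.

\subsection{Holomorphy and extension}

If $\dim E<\infty$, every $f\in H^\infty(\bB_E)$ has a nc power series whose Ces\`aro means converge to $f$ boundedly and pointwise \cite[Section 3.2]{SS1}. Now let $E,F$ be arbitrary and let $K:\bB_E\to\bM(F)$ be a bounded nc map. Restrict $K$ to finite dimensional subspaces and compose it with functionals. This shows that $K$ is holomorphic at each level, and that its derivatives at $0$ are the ampliations of a single linear map $K':E\to F$.

Suppose that $K(\bB_E)\subseteq\bB_F$ and $K(0)=0$. Then $K'$ is completely contractive by the Schwarz lemma. Cartan's two theorems, which hold in Banach spaces \cite{Harris}, give the following. If $E=F$ and $K'=\id$, then $K=\id$. If $K$ is a biholomorphism onto $\bB_F$, then $K=K'$.

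The next lemma is a form of the boundary value principle \cite[Theorem 3.2]{SS1}.

\begin{lemma}\label{lem:boundary}
Let $K:\bB_E\to\ol{\bB_F}$ be a nc map. Either $K(\bB_E)\subseteq\bB_F$, or there is a norm one functional $\ell$ on $F$ with $\ell(K(X))=I$, and hence $\|K(X)\|=1$, for all $X$.
\end{lemma}

\begin{proof}
Note that $K(0_n)=K(0)\otimes I_n$. If $\|K(0)\|<1$, the maximum principle for $\lambda\mapsto\|K(\lambda X)\|$ gives the first alternative. Otherwise choose $\ell$ of norm one with $\ell(K(0))=1$. For each unit vector $\xi$, the function $\lambda\mapsto\langle\ell(K(\lambda X))\xi,\xi\rangle$ is bounded by $1$ and equals $1$ at $0$. It is therefore constant.
\end{proof}

We use the extension theorem of Ball, Marx and Vinnikov \cite[Corollary 3.4]{BMV18}, in the form of \cite[Theorem 3.1]{SS1}: \emph{a bounded $B(\cH)$-valued nc map on a subvariety of a nc operator ball extends to the ball with the same supremum norm.}

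\begin{lemma}\label{lem:extend}
Let $\fV\subseteq\bB_E$ be a subvariety, let $\cB\supseteq E$ be any operator space, and let $\cT$ be injective. Every nc map $\fV\to\ol{\bB_\cT}$ extends to a nc map $\bB_\cB\to\ol{\bB_\cT}$. If the given map has values in $\bB_\cT$, so does the extension.
\end{lemma}

\begin{proof}
Composing with a projection, we may assume that $\cT=B(\cH)$. If $E\subseteq E_1\subseteq\cB$ and $\dim E_1<\infty$, then $\bB_E$ is a subvariety of $\bB_{E_1}$. Two applications of the extension theorem extend the map to $\bB_{E_1}$. A pointwise weak-* cluster point of these extensions, along the directed set of all such $E_1$, is the required map. The last assertion follows from Lemma \ref{lem:boundary}.
\end{proof}

\subsection{M\"obius maps}

An injective space $\cT$ can be realized as a closed subspace of some $B(\cH_1,\cH_2)$ with $\cT\cT^*\cT\subseteq\cT$ (see \cite{Ruan89} and \cite[Section 4.4]{BLM}). We fix such a realization. For $a\in\cT$ with $\|a\|<1$, writing $a$ also for $a\otimes I_n$, put
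\begin{equation}\label{eq:mobius}
\begin{aligned}
\mu_a(X)&=(1-aa^*)^{-1/2}(X+a)(1+a^*X)^{-1}(1-a^*a)^{1/2}\\
&=a+(1-aa^*)^{1/2}X(1+a^*X)^{-1}(1-a^*a)^{1/2}.
\end{aligned}
\end{equation}
By \cite{Harris}, applied at each level, $\mu_a$ is a nc automorphism of $\bB_\cT$ with inverse $\mu_{-a}$. By Cartan's theorem, every nc biholomorphism $K$ between balls of injective spaces is therefore a M\"obius map $\mu_a\circ L$, with $a=K(0)$ and $L$ a surjective complete isometry.

\subsection{Isomorphisms as composition operators}

Let $Z\in E\otimes A(\fV)$ denote the inclusion $\fV\to\bM(E)$.

\begin{proposition}\label{prop:composition}
Let $\fV\subseteq\bB_E$ and $\fW\subseteq\bB_F$ be subvarieties, and let $\varphi:H^\infty(\fV)\to H^\infty(\fW)$ be a completely isometric isomorphism. Then $G=(\id_E\otimes\varphi)(Z)$ maps $\fW$ into $\bB_E$. If $\varphi$ is weak-* continuous, then $G$ is a nc biholomorphism of $\fW$ onto $\fV$ and $\varphi(f)=f\circ G$.
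\end{proposition}

\begin{proof}
Since $\|Z\|\leq1$, we have $G(\fW)\subseteq\ol{\bB_E}$. Embed $E\subseteq B(\cH)$ and extend $G$ to $\bB_F$ by Lemma \ref{lem:extend}. If $G(\fW)\not\subseteq\bB_E$, Lemma \ref{lem:boundary} gives a norm one functional $\ell$ with $\varphi(\ell(Z))=\ell(G)=1$. Then $\ell(X)=I$ on $\fV$, which is impossible because $\|X\|<1$.

If $\varphi$ is weak-* continuous, Ces\`aro summation gives $\varphi(f|_\fV)=f\circ G$ for all $f\in H^\infty(\bB_E)$. Thus $G(\fW)\subseteq\fV$, and by the extension theorem $\varphi$ is composition with $G$. The unit balls are weak-* compact, so $\varphi^{-1}$ is weak-* continuous too. The map that it induces is inverse to $G$.
\end{proof}

\section{\textbf{The Injective Hull of a Variety}}\label{sec:hull}

An \emph{injective hull} of a subvariety $\fV$ is an injective operator space $\cT$ together with a nc map $\iota:\fV\to\bB_\cT$ such that:
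\begin{enumerate}
\item[(H1)] every nc map from $\fV$ into the open ball of an injective space has the form $K\circ\iota$, where $K$ is a nc map from $\bB_\cT$ into that ball;
\item[(H2)] the identity is the only nc self-map of $\bB_\cT$ that fixes $\iota(\fV)$ pointwise.
\end{enumerate}
Applying (H1) to an inclusion $\fV\subseteq\bB_{B(\cH)}$ shows that $\iota$ has a nc left inverse.

The construction below is a nonlinear version of the minimal idempotent construction of injective envelopes \cite{HP11,Ham79}. Fixed point sets of nc self-maps were used for the isomorphism problem in the row ball in \cite{BS,Sham18}.

\begin{theorem}\label{thm:hull}
Every subvariety $\fV\subseteq\bB_E$ has an injective hull $(\cT_\fV,\iota_\fV)$. If $E$ is injective, we may take $\cT_\fV\subseteq E$, with $\iota_\fV$ a M\"obius map followed by a completely contractive projection.
\end{theorem}

\begin{proof}
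Let $\cB=E$ if $E$ is injective, and let $\cB=B(\cH)\supseteq E$ otherwise. Let $\cS$ be the semigroup of nc self-maps of $\bB_\cB$ that fix $\fV$ pointwise. It is convex, and by Lemma \ref{lem:boundary} it is compact in the pointwise weak-* topology. For fixed $R\in\cS$, the map $K\mapsto KR$ is affine and continuous.

By Zorn's lemma there is a minimal nonempty compact convex set $\cI\subseteq\cS$ with $\cS\cI\subseteq\cI$. For $R\in\cI$, the set $\{K\in\cI:KR=K\}$ is nonempty by the Markov--Kakutani theorem. It is also a compact convex left ideal, so it equals $\cI$. Thus $R_1R_2=R_1$ for all $R_1,R_2\in\cI$. Fixing $R\in\cI$, we get
\begin{equation}\label{eq:RKR}
RKR=R\quad\text{for all }K\in\cS,
\end{equation}
and in particular $R^2=R$.

Put $\mu=\mu_{-R(0)}$. Replace $\fV$, $\cS$ and $R$ by $\mu(\fV)$, $\mu\cS\mu^{-1}$ and $\mu R\mu^{-1}$. This preserves \eqref{eq:RKR} and the extension property of Lemma \ref{lem:extend}, and now $R(0)=0$. The derivative $P=R'$ is a completely contractive projection, so $\cT=P\cB$ is injective. By Cartan's theorem, $PR$ is the identity on $\bB_\cT$.

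We claim that $M=RPR$ equals $R$. If not, let $Q$ be the lowest nonzero homogeneous term of $M-R$ at some level. Since $M-R=R\circ M-R\circ R$, comparing lowest terms gives $Q=PQ$. But $PM=PRPR=PR$ gives $PQ=0$, a contradiction.

Let $\iota=P|_\fV$. For $X\in\fV$ we have $RP(X)=RPR(X)=X$. So (H1) follows by extending a given map to $\bB_\cB$ and composing with $R$. If $K$ is a nc self-map of $\bB_\cT$ that fixes $\iota(\fV)$, then $RKP\in\cS$, and \eqref{eq:RKR} gives $RKPR=R$. Applying $P$ and restricting to $\bB_\cT$, we get $K=\id$. This proves (H2).
\end{proof}

\begin{proposition}\label{prop:lift}
Let $(\cT_\fV,\iota_\fV)$ and $(\cT_\fW,\iota_\fW)$ be injective hulls. For every nc biholomorphism $G:\fV\to\fW$ there is a M\"obius map $\widetilde G:\bB_{\cT_\fV}\to\bB_{\cT_\fW}$ with $\widetilde G\circ\iota_\fV=\iota_\fW\circ G$. In particular, the hull is unique up to a M\"obius map.
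\end{proposition}

\begin{proof}
By (H1) there are nc maps $\widetilde G,\widetilde H$ between the two balls with $\widetilde G\iota_\fV=\iota_\fW G$ and $\widetilde H\iota_\fW=\iota_\fV G^{-1}$. By (H2) they are mutually inverse.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Proposition \ref{prop:composition} gives $(1)\Rightarrow(2)$, and composition with a biholomorphism gives the converse. Proposition \ref{prop:lift} gives $(2)\Rightarrow(3)$. The converse holds because $\iota_\fV$ and $\iota_\fW$ have nc left inverses.
\end{proof}

\section{\textbf{Classification of Homogeneous Varieties}}\label{sec:homogeneous}

Theorem \ref{thm:B} needs two further steps. We identify the hull, and then we show that the nonlinear factor of a biholomorphism preserves the target variety.

\subsection{The hull and the M\"obius factor}

\begin{lemma}\label{lem:homhull}
If $\fV$ is homogeneous, then $I(E_\fV)$ with the inclusion map is an injective hull of $\fV$.
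\end{lemma}

\begin{proof}
Lemma \ref{lem:extend} gives (H1). Let $K$ be a nc self-map of $\bB_{I(E_\fV)}$ that fixes $\fV$. Then $K(0)=0$, and $K'(X)=\lim_{t\to0}K(tX)/t=X$ for $X\in\fV$. So the complete contraction $K'$ fixes every entry of every point of $\fV$, and hence fixes $E_\fV$. Rigidity gives $K'=\id$, and Cartan's theorem gives $K=\id$.
\end{proof}

The idea of playing two circle actions against each other in a Lie algebra goes back to Kaup and Upmeier \cite{KU76}; see also \cite{BKU78}. Here it reduces to a computation with $2\times2$ operator matrices.

\begin{lemma}\label{lem:lie}
Let $\fW\subseteq\bB_F$ be a subvariety, let $\cT\supseteq F$ be injective, and let $a\in\cT$ with $\|a\|<1$. If $\fW$ and $\mu_{-a}(\fW)$ are both invariant under multiplication by unimodular scalars, then $\mu_a(\fW)=\fW$.
\end{lemma}

\begin{proof}
Let $\cT\subseteq B(\cH_1,\cH_2)$, and let $J=1\oplus(-1)$ on $\cH_2\oplus\cH_1$. The group of invertible operators $g=[g_{jk}]$ with $g^*Jg=J$ acts continuously on $\bB_{B(\cH_1,\cH_2)}$ by
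\[
g\cdot X=(g_{11}X+g_{12})(g_{21}X+g_{22})^{-1}.
\]
Since $\fW$ is relatively closed in this ball, its stabilizer $\cG$ is a norm closed subgroup. By the Lie--Trotter formula,
\[
\fg=\{\xi: e^{t\xi}\in\cG\text{ for all real }t\}
\]
is a closed real linear space. It is invariant under conjugation by $\cG$, and hence closed under commutators.

Put $x=\left[\begin{smallmatrix}0&a\\a^*&0\end{smallmatrix}\right]$ and $h=\operatorname{artanh}x$. Then $Jh=-hJ$, and $e^h=(1-x^2)^{-1/2}(1+x)$ acts as $\mu_a$. The operator $e^{itJ}$ acts as multiplication by $e^{2it}$. The hypotheses therefore say that $iJ\in\fg$ and that $e^h(iJ)e^{-h}=e^{2h}iJ\in\fg$. Conjugating by $iJ=e^{i\pi J/2}\in\cG$ gives $e^{-2h}iJ\in\fg$. Hence $s\,iJ\in\fg$, where $s=\sinh 2h$.

Since $s$ anticommutes with $J$, we have
\[
[iJ,s^k\,iJ]=2s^k\quad(k\text{ odd}),\qquad [s,s^k\,iJ]=2s^{k+1}iJ\quad(k\geq1).
\]
The first identity gives $s\in\fg$. The second then gives $s^k\,iJ\in\fg$ for all $k\geq1$, and the first gives $s^k\in\fg$ for all odd $k$. Now $h=\frac12\operatorname{arsinh}s$ is a norm limit of odd real polynomials in $s$. So $h\in\fg$, and $e^h\in\cG$.
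\end{proof}

\subsection{The classification theorem}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We may assume that $E=E_\fV$ and $F=F_\fW$. Composition with $L$ shows that (4) implies (1) and (2). Each of (1) and (2) implies (3), by \cite[Theorem 6.1]{SS1} and Proposition \ref{prop:composition} respectively.

Let $G:\fV\to\fW$ be a nc biholomorphism. By Lemma \ref{lem:homhull} and Proposition \ref{prop:lift}, $G$ is the restriction of $\mu_a\circ L$, where $a=G(0)$ and $L:I(E)\to I(F)$ is a surjective complete isometry. The set $\mu_{-a}(\fW)=L(\fV)$ is invariant under rotations, so Lemma \ref{lem:lie} gives $\mu_a(\fW)=\fW$. Therefore $L(\fV)=\fW$, and taking spans of entries gives $L(E)=F$. This proves $(3)\Rightarrow(4)$ and the factorization.

It remains to prove the extension criterion. Differentiating $\mu_a(tX)$ at $t=0$ for $X\in\fW$ shows that $y\mapsto(1-aa^*)^{1/2}y(1-a^*a)^{1/2}$ maps $F$ into $F$. This map is injective, so it maps $F$ onto $F$. By \eqref{eq:mobius}, $\mu_a(\bB_F)\subseteq\bB_F$ if and only if
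\[
X(1+a^*X)^{-1}=X-Xa^*X+Xa^*Xa^*X-\cdots\in\bM(F)\quad\text{for all }X\in\bB_F.
\]
This holds if $Fa^*F\subseteq F$. Conversely, it implies $Fa^*F\subseteq F$, as the quadratic term at $X=\left[\begin{smallmatrix}0&y\\z&0\end{smallmatrix}\right]$ shows. The same applies to $-a$.

Thus, if $Fa^*F\subseteq F$, then $\mu_a\circ L$ is a biholomorphism $\bB_E\to\bB_F$ that extends $G$. Conversely, suppose that $G$ has such an extension. The factorization already proved, applied to the varieties $\bB_E$ and $\bB_F$, gives $\mu_a(\bB_F)=\bB_F$. Hence $Fa^*F\subseteq F$.
\end{proof}

The series for $\mu_a$ converges uniformly on the closed ball. Hence every weak-* continuous completely isometric isomorphism $H^\infty(\fV)\to H^\infty(\fW)$, for homogeneous $\fV$ and $\fW$, carries $A(\fV)$ onto $A(\fW)$.

\begin{example}\label{ex:noext}
Let $F\subset M_2$ be the space of symmetric matrices. It is an operator system that generates the simple algebra $M_2$, so $I(F)=M_2$. Let $\fW$ consist of the points $X=\left[\begin{smallmatrix}X_1&X_2\\X_2&X_3\end{smallmatrix}\right]\in\bB_F$ for which $X_1,X_2,X_3$ commute. This variety is homogeneous and matrix-spanning.

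Take $a=\frac12I$. Then $\mu_{\pm a}(X)$ is a power series in $X$, and powers of a symmetric matrix over a commutative algebra are symmetric. So $\mu_a$ is an automorphism of $\fW$. Since $F\cdot F\not\subseteq F$, it does not extend to an automorphism of $\bB_F$. Thus \cite[Theorem 6.12]{SS1} fails without injectivity.
\end{example}

\section{\textbf{Isomorphisms That Are Not Weak-* Continuous}}\label{sec:wild}

We shall construct bounded rational functions $\Phi_1,\Phi_2,\ldots$ on an injective ball that behave, inside $H^\infty$, like additional independent variables. Since there are infinitely many of them, one more variable can be absorbed by renumbering.

To find the dependence of a function on $\Phi_t$, we split off from its realization the fixed vectors associated with a boundary point. Such fixed vectors appear in the work of Agler, McCarthy, Tully-Doyle and Young on boundary singularities in the bidisk \cite{AMY12,ATY12}.

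\subsection{Colligations}

Let $E=\bigoplus_jM_{p_j\times q_j}$ be a finite or countable $\ell^\infty$-direct sum, and write $X=(X_j)_j$ for a matrix over $E$. A \emph{colligation over $E$} consists of Hilbert spaces $\cM_j$, called \emph{multiplicity spaces}, and a contraction
\[
U=\begin{bmatrix}A&B\\C&D\end{bmatrix}:\bC^s\oplus\cM''\to\bC^s\oplus\cM',
\qquad \cM'=\bigoplus_j\cM_j\otimes\bC^{q_j},\quad\cM''=\bigoplus_j\cM_j\otimes\bC^{p_j}.
\]
For a possibly rectangular matrix $X$ over $E$, put $\Lambda(X)=\bigoplus_jI_{\cM_j}\otimes X_j$. We suppress tensor factors $I_n$. For a strict contraction $\Gamma:\cM'\otimes\bC^n\to\cM''\otimes\bC^n$, define
\[
f_U[\Gamma]=A+B\Gamma(1-D\Gamma)^{-1}C .
\]
Equivalently, $f_U[\Gamma]\xi=\eta$ if and only if $U(\xi,\Gamma v)=(\eta,v)$ for some \emph{state} $v$. In particular, $\|f_U[\Gamma]\|\leq1$. The Neumann series shows that
\begin{equation}\label{eq:sot}
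\Gamma_\alpha\to\Gamma\text{ strongly and }\sup_\alpha\|\Gamma_\alpha\|<1\quad\Longrightarrow\quad f_U[\Gamma_\alpha]\to f_U[\Gamma].
\end{equation}

The \emph{transfer function} $f_U(X)=f_U[\Lambda(X)]$ is a nc function on $\bB_E$. We use the realization theorem of \cite{AM15} and \cite{BMV18}: \emph{if $\dim E<\infty$, every element of the closed unit ball of $M_s(H^\infty(\bB_E))$ is the transfer function of a colligation over $E$.}

\subsection{Cycles}

From now on $E=\bigoplus_jM_{p_j\times q_j}$ is finite dimensional. A \emph{cycle} in $E$ consists of labels $j(a)$ of summands and unit vectors $u_a$ that span $\bC^k$, both indexed by $a\in\mathbb Z/m$, subject to two conditions.
\begin{enumerate}
\item[(C1)] For each $j$, the vectors $\{u_a:j(a)=j\}$ are linearly independent, and $u_a\mapsto u_{a+1}$ defines an isometry on their span.
\item[(C2)] Suppose that $|\lambda|=1$ and that scalars $g_{ab}$, indexed by the pairs with $j(a)=j(b)$, satisfy
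\[
\sum g_{ab}\,u_au_b^*=\lambda\sum g_{ab}\,u_{a+1}u_{b+1}^* .
\]
Then $g_{ab}=0$ for $a\neq b$, and $g_{aa}=\lambda g_{a-1,a-1}$ for all $a$.
\end{enumerate}
The \emph{type} of the cycle is the pair $(p,q)$ given by
\[
p=\sum_ap_{j(a)}-k,\qquad q=\sum_aq_{j(a)}-k .
\]

\begin{example}\label{ex:cycle1}
Let $k\leq m\leq k^2$, and take $m$ distinct labels. The rank one projections span $M_k$, so we can choose unit vectors $u_a$, including a basis of $\bC^k$, for which the $u_au_a^*$ are linearly independent. Conditions (C1) and (C2) are immediate.
\end{example}

\begin{example}\label{ex:cycle2}
Let $m=4$, $k=3$ and $j(1)=j(2)\neq j(3)=j(4)$. Let $u_1,u_2,u_3$ be the standard basis, and let $u_4=(\alpha,\tau,\alpha)$ with $\alpha=2/3$ and $\tau=i/3$. Condition (C1) holds because $\langle u_1,u_2\rangle=\langle u_2,u_3\rangle=0$ and $\langle u_3,u_4\rangle=\langle u_4,u_1\rangle=\alpha$.

Put $\delta_a=g_{aa}-\lambda g_{a-1,a-1}$. The equation in (C2) reads
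\begin{multline*}
\sum_a\delta_au_au_a^*+g_{12}(u_1u_2^*-\lambda u_2u_3^*)+g_{21}(u_2u_1^*-\lambda u_3u_2^*)\\
+g_{34}(u_3u_4^*-\lambda u_4u_1^*)+g_{43}(u_4u_3^*-\lambda u_1u_4^*)=0 .
\end{multline*}
Its $(1,3)$, $(1,2)$ and $(2,3)$ entries give, in turn,
\[
\alpha\delta_4=(\lambda-1)g_{43},\qquad g_{12}=\bar\tau g_{43},\qquad g_{12}=\tau g_{43}.
\]
Since $\tau$ is not real, $g_{43}=g_{12}=\delta_4=0$. The adjoint equation has the same form, so $g_{34}=g_{21}=0$. The diagonal entries now give $\delta_1=\delta_2=\delta_3=0$. Hence (C2) holds.
\end{example}

\begin{theorem}[Absorption]\label{thm:absorb}
If $E$ has a cycle of type $(p,q)$ with $p,q\geq1$, then $H^\infty(\bB_E)$ and $H^\infty(\bB_{E\oplus M_{p\times q}})$ are completely isometrically isomorphic.
\end{theorem}

We fix such a cycle and prove the theorem in the next three subsections.

\subsection{The additional variables}

Let $T_j\in M_k$ be the isometry in (C1), extended by zero on the orthogonal complement of its domain. Put $T=(e_{11}\otimes T_j)_j\in M_k(E)$. Define
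\[
\cK'=\bigoplus_a\bC^{q_{j(a)}},\qquad\cK''=\bigoplus_a\bC^{p_{j(a)}},\qquad\Delta(X)=\bigoplus_aX_{j(a)} .
\]
Let $\varepsilon_a'$ and $\varepsilon_a''$ be the first basis vectors of the $a$-th summands of $\cK'$ and $\cK''$. Consider the unit vectors
\[
\omega'=\frac1{\sqrt m}\sum_a\varepsilon_a'\otimes u_a,\qquad
\omega''=\Delta(T)\omega'=\frac1{\sqrt m}\sum_a\varepsilon_a''\otimes u_{a+1}.
\]
As $\ell$ ranges over the functionals on $\bC^k$, the vectors $(I\otimes\ell)\omega'$ and $(I\otimes\ell)\omega''$ fill $k$-dimensional subspaces $\cL'\subseteq\cK'$ and $\cL''\subseteq\cK''$. These two vectors have the same norm. Hence there is a unitary $S:\cL''\to\cL'$ with $(S\otimes I)\omega''=\omega'$. We identify $\cK'\ominus\cL'=\bC^q$ and $\cK''\ominus\cL''=\bC^p$.

For $t=1,2,\ldots$ put $\zeta_t=e^{it}$, so that $(\zeta_t\bar\zeta_{t'})^m\neq1$ when $t\neq t'$. For $X\in\bB_E$ of size $n$, define $\Phi_t(X):\bC^q\otimes\bC^n\to\bC^p\otimes\bC^n$ by
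\begin{equation}\label{eq:Phi}
\Phi_t(X)\xi=\eta\iff\Delta(X)(\xi+\bar\zeta_tSy)=\eta+y\ \text{ for some }y\in\cL''\otimes\bC^n.
\end{equation}
Since $\|\Delta(X)\|<1$, the vector $y$ exists and is unique, and $\Phi_t$ is a rational nc map. The inequality $\|\eta\|^2+\|y\|^2\leq\|X\|^2(\|\xi\|^2+\|y\|^2)$ gives $\|\Phi_t(X)\|\leq\|X\|$.

Let $E^\infty=E\oplus\bigoplus_{t\geq1}M_{p\times q}$, with variables $(X,W_1,W_2,\ldots)$. We obtain a unital completely contractive homomorphism
\[
\rho:H^\infty(\bB_{E^\infty})\to H^\infty(\bB_E),\qquad(\rho f)(X)=f(X,\Phi_1(X),\Phi_2(X),\ldots).
\]

This substitution can be carried out on colligations. Let $U$ be a colligation over $E^\infty$, and let $\cN_t$ be the multiplicity space of $W_t$. Its state spaces have the form $\cM'_E\oplus\bigoplus_t\cN_t\otimes\bC^q$ and $\cM''_E\oplus\bigoplus_t\cN_t\otimes\bC^p$, and $\Lambda(X,0)=\Lambda_E(X)\oplus0$. Define
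\[
U^\sharp=U\oplus\bigoplus_t\bar\zeta_t\,I_{\cN_t}\otimes S,
\]
with state spaces
\begin{equation}\label{eq:states}
\cM'_E\oplus\bigoplus_t\cN_t\otimes\cK'\qquad\text{and}\qquad\cM''_E\oplus\bigoplus_t\cN_t\otimes\cK''.
\end{equation}
We regard $U^\sharp$ as a colligation over $E$. Its $j$-th multiplicity space is $\cM_j$ plus one copy of $\cN_t$ for each pair $(t,a)$ with $j(a)=j$. Thus
\[
\Lambda^\sharp(X)=\Lambda_E(X)\oplus\bigoplus_tI_{\cN_t}\otimes\Delta(X).
\]

Let $Y_t:\bC^q\otimes\bC^n\to\bC^p\otimes\bC^n$ be extended by zero on $\cL'\otimes\bC^n$. If $\|X\|+\sup_t\|Y_t\|<1$, then
\begin{equation}\label{eq:sharp}
f_{U^\sharp}\Big[\Lambda^\sharp(X)+\bigoplus_tI_{\cN_t}\otimes Y_t\Big]=f_U\big(X,\Phi_1(X)+Y_1,\Phi_2(X)+Y_2,\ldots\big).
\end{equation}
To see this, let $\Gamma$ be the operator in square brackets and let $v$ be a state. Write the $t$-th component of $\Gamma v$ as $\eta_t+y_t$, according to $\cK''=\bC^p\oplus\cL''$. The added summand of $U^\sharp$ forces the $t$-th component of $v$ to be $\xi_t+\bar\zeta_tSy_t$, where $\xi_t$ is its $\bC^q$-part. By \eqref{eq:Phi}, $\eta_t=(\Phi_t(X)+Y_t)\xi_t$. What remains is the state equation for $U$. In particular, $f_{U^\sharp}=\rho f_U$.

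\subsection{Resonances and pure colligations}

A \emph{$t$-resonance} of a colligation over $E$ or $E^\infty$ is a vector $v\in\cM'\otimes\bC^k$ with
\[
v=\zeta_tD\Lambda(T)v .
\]
Over $E^\infty$, the $W$-coordinates of $T$ are taken to be zero. A colligation over $E^\infty$ is \emph{pure} if it has no nonzero $t$-resonance for any $t$.

Let $\cP\subseteq H^\infty(\bB_{E^\infty})$ consist of the scalar multiples of scalar-valued transfer functions of pure colligations. Then $\cP$ is a unital algebra. Indeed, absolutely convex combinations and products of two transfer functions are realized by the usual parallel and series connections, whose $D$-operators are
\[
\begin{bmatrix}D_1&0\\0&D_2\end{bmatrix}\qquad\text{and}\qquad\begin{bmatrix}D_1&C_1B_2\\0&D_2\end{bmatrix}.
\]
Both connections preserve purity. Note also that the entries of a matrix-valued pure transfer function lie in $\cP$.

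\begin{lemma}\label{lem:orth}
In a colligation over $E$, every $t$-resonance has a unique expression
\[
v=\sum_av_a\otimes e_1\otimes u_a,\qquad v_a\in\cM_{j(a)} .
\]
If $v$ is a $t$-resonance, $w$ is a $t'$-resonance and $j(a)=j(b)$, then
\[
\langle v_a,w_b\rangle=\tfrac1m\,\delta_{ab}\,\delta_{tt'}\langle v,w\rangle .
\]
\end{lemma}

\begin{proof}
Put $\tilde v=\Lambda(T)v$. Then $\|v\|=\|D\tilde v\|\leq\|\tilde v\|\leq\|v\|$. So $v$ lies in the initial space of the partial isometry $\Lambda(T)$, and (C1) gives the expression for $v$. Moreover,
\[
\tilde v=\sum_av_a\otimes e_1\otimes u_{a+1}\qquad\text{and}\qquad D^*D\tilde v=\tilde v .
\]
For a functional $\ell$ on $\bC^k$, write $v_\ell=(I\otimes\ell)v$, and similarly for $\tilde v$, $w$ and $\tilde w$. Then $v_\ell=\zeta_tD\tilde v_\ell$ and $D^*D\tilde v_\ell=\tilde v_\ell$. Hence
\[
\langle v_\ell,w_{\ell'}\rangle=\zeta_t\bar\zeta_{t'}\langle\tilde v_\ell,\tilde w_{\ell'}\rangle\quad\text{for all }\ell,\ell'.
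\]
This is the equation in (C2), with $g_{ab}=\langle v_a,w_b\rangle$ and $\lambda=\zeta_t\bar\zeta_{t'}$. So $g_{ab}=0$ for $a\neq b$, and $g_{aa}=\lambda^mg_{aa}$. If $t\neq t'$, all the $g_{aa}$ vanish. If $t=t'$, they are equal, and their sum is $\langle v,w\rangle$.
\end{proof}

\begin{lemma}\label{lem:onto}
Every colligation $U_0$ over $E$ is unitarily equivalent to $U^\sharp$ for some pure colligation $U$.
\end{lemma}

\begin{proof}
Let $\cN_t$ be the space of $t$-resonances of $U_0$. By Lemma \ref{lem:orth}, the maps $\cN_t\ni v\mapsto\sqrt m\,v_a$, for all $t$ and $a$, are isometries with mutually orthogonal ranges in the multiplicity spaces. Let $\cM_j$ be the orthogonal complement of these ranges in the $j$-th multiplicity space. This identifies the state spaces of $U_0$ with \eqref{eq:states}, its map $\Lambda$ with $\Lambda^\sharp$, and each resonance $v\in\cN_t$ with $v\otimes\omega'$.

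The resonance equation becomes $\zeta_tD(v\otimes\omega'')=v\otimes\omega'$. Applying $I\otimes\ell$, we find that $D=\bar\zeta_tI\otimes S$ on $\cN_t\otimes\cL''$. Since $U_0$ is a contraction, it follows that $U_0$ maps $\bigoplus_t\cN_t\otimes\cL''$ isometrically onto $\bigoplus_t\cN_t\otimes\cL'$, and maps the orthogonal complement of the first space into that of the second. Hence $U_0=U^\sharp$ for a colligation $U$ over $E^\infty$.

A $t$-resonance $w$ of $U$ lies in the initial space of $\Lambda(T)$, which is contained in $\cM'_E\otimes\bC^k$. It is therefore a $t$-resonance of $U_0$ as well. But these all lie in $\cN_t\otimes\omega'$, which is orthogonal to $\cM'_E\otimes\bC^k$. So $w=0$.
\end{proof}

The next lemma is the heart of the proof. It recovers the dependence of a pure function on $W_t$ by coupling $X$ weakly to a point near $\zeta_tT$.

\begin{lemma}\label{lem:inj}
The homomorphism $\rho$ is injective on $\cP$.
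\end{lemma}

\begin{proof}
Let $U$ be pure with $f_{U^\sharp}=0$. We must show that $f_U=0$. In this proof, $D$ and $\Lambda$ refer to $U^\sharp$.

\smallskip
\emph{Step 1: the $t$-resonances of $U^\sharp$ are exactly the vectors in $\cN_t\otimes\omega'$.}
These vectors are $t$-resonances, because $\Delta(T)\omega'=\omega''$ and $(S\otimes I)\omega''=\omega'$. Let $w$ be a $t$-resonance orthogonal to all of them. By Lemma \ref{lem:orth}, each $w_a$ is orthogonal to every copy of every $\cN_{t'}$ in the multiplicity spaces. So $w\in\cM'_E\otimes\bC^k$. Then $w$ is a resonance of $U$, and $w=0$.

\smallskip
\emph{Step 2: a limit formula.}
Fix $n,N\geq1$. Put $l=qn$ and $\widehat T=\bigoplus_{t=1}^N\zeta_tT\otimes I_l$. Let $X\in M_n(E)$ with $\|X\|<\frac14$. Let $R$ be a block row with entries $R_t\in M_{n\times kl}(E)$, and let $Q$ be a block column with entries $Q_t\in M_{kl\times n}(E)$, where $1\leq t\leq N$ and $\|R\|,\|Q\|\leq\frac12$. For $0<r<1$ put
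\[
X(r)=\begin{bmatrix}X&\sqrt{1-r}\,R\\ \sqrt{1-r}\,Q&r\widehat T\end{bmatrix}.
\]
This is a point of $\bB_E$, because
\[
\|X(r)\|\leq\left\|\begin{bmatrix}\frac14&\frac12\sqrt{1-r}\\ \frac12\sqrt{1-r}&r\end{bmatrix}\right\|<1 .
\]

For an input supported in the first block, the two blocks $v,v'$ of the state satisfy
\[
v'=\sqrt{1-r}\,\big(1-rD\Lambda(\widehat T)\big)^{-1}D\Lambda(Q)v .
\]
Eliminating $v'$, we see that the upper left corner of $f_{U^\sharp}(X(r))$ equals $f_{U^\sharp}[\Gamma_r]$, where
\[
\Gamma_r=\Lambda(X)+\Lambda(R)\,(1-r)\big(1-rD\Lambda(\widehat T)\big)^{-1}D\,\Lambda(Q),\qquad\|\Gamma_r\|\leq\tfrac12 .
\]
Thus $f_{U^\sharp}[\Gamma_r]=0$.

By the mean ergodic theorem, $(1-r)(1-rD\Lambda(\widehat T))^{-1}$ converges strongly, as $r\to1$, to the orthogonal projection onto the fixed space of the contraction $D\Lambda(\widehat T)$. By Step 1, the $t$-th block of this projection is $I_{\cN_t}\otimes\omega'(\omega')^*\otimes I_l$. Also $D^*(\nu\otimes\omega')=\zeta_t\,\nu\otimes\omega''$ for $\nu\in\cN_t$. Hence $\Gamma_r$ converges strongly to
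\[
\Gamma=\Lambda(X)+\bigoplus_{t=1}^NI_{\cN_t}\otimes\bar\zeta_t\beta_t\gamma_t^*,
\]
where $\beta_t:\bC^l\to\cK''\otimes\bC^n$ and $\gamma_t:\bC^l\to\cK'\otimes\bC^n$ are given by
\[
\beta_tz=\Delta(R_t)(\omega'\otimes z),\qquad\gamma_tz=\Delta(Q_t)^*(\omega''\otimes z).
\]
By \eqref{eq:sot}, $f_{U^\sharp}[\Gamma]=0$.

\smallskip
\emph{Step 3: the perturbations fill an open set.}
For each $j$, the families $\{u_a:j(a)=j\}$ and $\{u_{a+1}:j(a)=j\}$ are linearly independent by (C1). So the real linear maps $R_t\mapsto\beta_t$ and $Q_t\mapsto\gamma_t$ are onto the spaces of all operators between the indicated spaces.

Take $\gamma_t$ to be a small fixed multiple of the inclusion $\bC^l=\bC^q\otimes\bC^n\subseteq\cK'\otimes\bC^n$. For all sufficiently small $Y_1,\ldots,Y_N$, we can then choose $R$ so that $\bar\zeta_t\beta_t\gamma_t^*=Y_t$. By \eqref{eq:sharp}, the bounded nc function
\[
(X,W_1,\ldots,W_N)\longmapsto f_U(X,W_1,\ldots,W_N,\Phi_{N+1}(X),\Phi_{N+2}(X),\ldots)
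\]
vanishes on a nonempty open subset of the $n$-th level of its ball. It therefore vanishes on that whole level. Letting $N\to\infty$ and using \eqref{eq:sot}, we obtain $f_U=0$.
\end{proof}

\subsection{Proof of the absorption theorem}

\begin{proof}[Proof of Theorem \ref{thm:absorb}]
Let $f\in M_s(H^\infty(\bB_E))$ with $\|f\|\leq1$. By the realization theorem and Lemma \ref{lem:onto}, $f=\rho f_U$ for a pure $U$. Here $f_U\in M_s(\cP)$ and $\|f_U\|\leq1$. Since $\rho$ is completely contractive, and is injective on $\cP$ by Lemma \ref{lem:inj}, the map
\begin{equation}\label{eq:model}
\rho:\cP\longrightarrow H^\infty(\bB_E)
\end{equation}
is a completely isometric isomorphism.

The given cycle is also a cycle in $E_1=E\oplus M_{p\times q}$. Renumbering the summands $M_{p\times q}$ identifies $E_1^\infty$ with $E^\infty$. This identification preserves $T$. Purity refers only to $T$ and to the set $\{\zeta_t:t\geq1\}$, so $E$ and $E_1$ have the same algebra $\cP$. Applying \eqref{eq:model} to both spaces gives $H^\infty(\bB_E)\cong\cP\cong H^\infty(\bB_{E_1})$.
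\end{proof}

\begin{corollary}\label{cor:auto}
Under the hypothesis of Theorem \ref{thm:absorb}, $H^\infty(\bB_E)$ has a completely isometric automorphism that fixes $A(\bB_E)$ pointwise and is not weak-* continuous. Moreover, over every $X\in\bB_E$ there are infinitely many completely contractive representations of $H^\infty(\bB_E)$.
\end{corollary}

\begin{proof}
The coordinate functions of $E^\infty$ have colligations with $D=0$, so they lie in $\cP$. The substitution $W_1\mapsto-W_1$ does not change $D\Lambda(T)$, so it is a completely isometric automorphism of $\cP$. Transported by \eqref{eq:model}, it fixes the polynomials and is not the identity. Since the polynomials are weak-* dense, it is not weak-* continuous.

For fixed $X$, the representations $f\mapsto(\rho^{-1}f)(X,W_1,0,0,\ldots)$ agree on polynomials. They send $\Phi_1$ to $W_1$, so they are distinct.
\end{proof}

As noted in the introduction, an example of a fiber that is not a singleton was given in \cite{SSSS}.

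\subsection{Proof of Theorem \ref{thm:C}}

(1) Write $E\sim F$ if $H^\infty(\bB_E)$ and $H^\infty(\bB_F)$ are completely isometrically isomorphic. For every finite dimensional C*-algebra $E_0$, possibly zero, Theorem \ref{thm:absorb} gives:
\begin{enumerate}
\item[(i)] $E_0\oplus M_s\sim E_0\oplus M_s\oplus M_{s-1}$ for $s\geq2$, by Example \ref{ex:cycle1} with $m=k=1$;
\item[(ii)] $E_0\oplus\bC^2\sim E_0\oplus\bC^3$, by Example \ref{ex:cycle2};
\item[(iii)] $E_0\oplus\bC^{2s+1}\sim E_0\oplus\bC^{2s+1}\oplus M_s$, by Example \ref{ex:cycle1} with $m=2s+1$ and $k=s+1$.
\end{enumerate}
Let $E$ be a finite dimensional C*-algebra with $\dim E\geq2$. Either $E$ is commutative, or repeated use of (i) adjoins two summands $\bC$. In both cases (ii) then adjoins as many summands $\bC$ as we wish. Next, (iii) removes all noncommutative summands. Finally, (ii) gives $E\sim\bC^2$.

\smallskip
(2) Suppose that (a) fails. If $E=M_{p_1\times q_1}$ with $p_1,q_1\geq2$, Example \ref{ex:cycle1} with $m=k=1$ gives a cycle of type $(p_1-1,q_1-1)$. If $E$ has at least two summands, Example \ref{ex:cycle2} gives a cycle of type $(2p_1+2p_2-3,\,2q_1+2q_2-3)$. In both cases Corollary \ref{cor:auto} shows that (b) fails, and Theorem \ref{thm:absorb} shows that (c) fails.

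Suppose that (a) holds. For a point $X$ of the row ball, evaluation at $X$ is the only completely contractive representation of $H^\infty$ that sends $Z$ to $X$ (\cite[Theorem 3.2]{DP98}; see also \cite[Remark 5.2]{SS1}). By transposition, the same holds for the column ball.

Let $\varphi:H^\infty(\bB_E)\to H^\infty(\bB_F)$ be a completely isometric isomorphism, and let $G:\bB_F\to\bB_E$ be as in Proposition \ref{prop:composition}. For $Y\in\bB_F$, the representation $f\mapsto\varphi(f)(Y)$ sends $Z$ to $G(Y)$. Hence $\varphi(f)=f\circ G$, and $\varphi$ is weak-* continuous. This proves (b), and (c) follows from Theorem \ref{thm:B}. \qed

\section{\textbf{Concluding Remarks}}

\subsection{The matrix norms are needed}

Let $\fV\subset\bB_E$ be the homogeneous variety on which all products of two linear functionals vanish. Then $E_\fV=E$ and $A(\fV)=\bC\oplus E^*$. The norm of $\lambda+\ell$ equals that of $\left[\begin{smallmatrix}\lambda&\|\ell\|\\0&\lambda\end{smallmatrix}\right]$, which depends only on the Banach space $E$. The row and column spaces of dimension $d\geq2$ thus give isometrically isomorphic algebras. By Theorem \ref{thm:B}, these algebras are not completely isometrically isomorphic. So ``completely isometric'' cannot be weakened to ``isometric'' in that theorem.

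\subsection{What remains open}

Theorem \ref{thm:C} shows that the balls of nonzero finite dimensional C*-algebras give exactly two algebras $H^\infty(\bB_E)$, namely $H^\infty(\fD_1)$ and $H^\infty(\fD_2)$. We have not determined all the isomorphism classes for injective spaces with rectangular summands. Nor do we know which noninjective spaces $E$ are determined by the operator algebra $H^\infty(\bB_E)$.

\end{document}
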